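\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mD}{\mathbb D}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mH}{\mathbb H}
\newcommand{\CH}{\check H}
\newcommand{\tH}{\tilde H}
\newcommand{\tX}{\tilde X}
\newcommand{\pinf}{\partial^\infty}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Claim}{Claim}
\newtheorem*{Mostow}{Mostow's Theorem}

\title{Closed manifolds and the rigidity of P-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lafont's theorem that simple, thick hyperbolic P-manifolds of dimension at least three are Mostow rigid. A top-dimensional mod $2$ cycle in such a space is a union of chambers, and pairing off their boundary components produces a closed hyperbolic manifold. This reduces the theorem to the classical closed case, with no analysis of the boundary at infinity. Two further arguments give short proofs of Lafont's quasi-isometric rigidity and strong Jordan separation theorems.
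\end{abstract}

\section{Introduction.}

\subsection{Basic definitions.}

Mostow \cite{mo} proved that a closed hyperbolic manifold of dimension at least three is determined by its fundamental group. Lafont \cite{la1,la2} extended this to certain spaces which branch along totally geodesic hypersurfaces. Our purpose is to show that his theorem follows from Mostow's by an elementary argument. We first describe the spaces.

\begin{Def}
Take finitely many compact connected hyperbolic $n$-manifolds with non-empty totally geodesic boundary, called {\it chambers}, and finitely many closed connected hyperbolic $(n-1)$-manifolds, called {\it walls}. Attach each boundary component of each chamber to a wall by an isometry. The boundary components attached to a wall are its {\it sides}. If the resulting length space $X$ is connected and every wall has at least two sides, we call it a {\it simple hyperbolic P-manifold}. It is {\it thick} if every wall has at least three sides.
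\end{Def}

This includes the simple, thick hyperbolic P-manifolds of \cite{la2}, where the union of the walls is called the branching locus. We make no orientability assumption.

The space $X$ is locally CAT($-1$), so it is aspherical and its universal cover $\tX$ is CAT($-1$) \cite[II.4, II.11]{bh}. Every covering of $X$ is likewise made of chambers and walls, which may be non-compact, and the sides of a wall correspond bijectively to those of its image in $X$. In $\tX$ the chambers and walls are convex, and their incidence graph is a tree. Each wall of $\tX$ is a copy of $\mH^{n-1}$, and each chamber is a copy of a convex region of $\mH^n$ bounded by disjoint hyperplanes.

\begin{Def}
An {\it apartment} is a union of chambers of $\tX$ which is isometric to $\mH^n$. It is {\it periodic} if its stabilizer in $\pi_1(X)$ acts cocompactly on it.
\end{Def}

Two maps are {\it close} if they are a finite distance apart in the sup metric. We use three basic facts about CAT($-1$) spaces \cite[II.1, II.2]{bh}.
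\begin{itemize}
\item[(F1)] Local geodesics are geodesics. Hence a map between CAT($-1$) spaces which locally preserves distances is an isometric embedding.
\item[(F2)] The distance between two geodesics is a convex function of the parameter.
\item[(F3)] Two complete geodesics which are close have the same image.
\end{itemize}

\subsection{Statement of results.}

Our main object is a new proof of the following theorem, which for thick P-manifolds is \cite[Theorem 1.1]{la2}.

\begin{Thm}[Mostow rigidity]\label{mostow}
Let $X_1$ and $X_2$ be simple hyperbolic P-manifolds of dimension $n\geq 3$. Every isomorphism $\phi:\pi_1(X_1)\to\pi_1(X_2)$ is induced by an isometry $X_1\to X_2$.
\end{Thm}

A variant of the method recovers \cite[Theorem 1.2]{la2}.

\begin{Thm}[Quasi-isometric rigidity]\label{qi}
Let $X$ be a simple, thick hyperbolic P-manifold of dimension $n\geq 3$. Every finitely generated group quasi-isometric to $\pi_1(X)$ maps with finite kernel onto a discrete cocompact subgroup of $\mathrm{Isom}(\tX)$.
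\end{Thm}

The difficulty in Theorem \ref{mostow} is that an abstract isomorphism has no evident reason to respect the decomposition into chambers. The only previous proof known to us (\cite{la1} for $n=3$, \cite{la2} in general, surveyed in \cite{la3}) overcomes this by characterizing the limit points of walls in terms of the local topology of $\pinf\tX$. That characterization rests on a strong Jordan separation theorem, whose proof uses the locally flat approximation theorems of Bing, Ancel and Ancel--Cannon. One then recovers the walls by a theorem of Sierpi\'nski, recovers the chambers by separation arguments, and applies Mostow rigidity for manifolds with geodesic boundary \cite{fr1}.

We do not try to recognize walls or chambers. We recognize apartments instead, which can be done with homology alone.

\begin{Thm}[Manifold subgroups]\label{subgroups}
Let $X$ be a simple hyperbolic P-manifold of dimension $n$, and let $H\leq\pi_1(X)$ be isomorphic to the fundamental group of a closed aspherical $n$-manifold. Then a finite index subgroup of $H$ preserves an apartment and acts cocompactly on it.
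\end{Thm}

Thus $\phi$ matches periodic apartments with periodic apartments. There are enough of these to cover $\tX_1$, and on each of them we apply the closed case of Mostow rigidity \cite{mo}. This is the only deep result used in the proof of Theorem \ref{mostow}.

\begin{Mostow}
Let $K$ and $K'$ be groups of isometries acting freely, properly and cocompactly on $\mH^n$, where $n\geq 3$. For every isomorphism $\psi:K\to K'$ there is an isometry $u$ of $\mH^n$ with $u\circ k=\psi(k)\circ u$ for all $k\in K$.
\end{Mostow}

Strong Jordan separation \cite[Theorem 1.3]{la2} is therefore no longer needed for rigidity. Since it is of interest in itself, we include a short proof.

\begin{Thm}[Strong Jordan separation]\label{jordan}
Let $f:S^n\to S^{n+1}$ be continuous, let $U\subset S^n$ be an open set with $f^{-1}(f(p))=\{p\}$ for all $p\in U$, and let $q\in U$. Then:
\begin{itemize}
\item exactly two components $U_1,U_2$ of $S^{n+1}-f(S^n)$ have $f(q)$ in their closure, and in particular $f(S^n)$ separates $S^{n+1}$;
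\item the image of any continuous extension $F:\mD^{n+1}\to S^{n+1}$ of $f$ contains $U_1$ or $U_2$.
\end{itemize}
\end{Thm}

Several of our ingredients have precedents. Wu \cite{wu} proves marked length spectrum rigidity for two-dimensional P-manifolds by covering them with closed surfaces, after passing to a finite cover, and patching isometries. Our patching step is in the same spirit. In her setting both metrics live on one space, so no analogue of Theorem \ref{subgroups} is required. The use of the support of a top-dimensional mod $2$ cycle is modelled on the study of quasiflats by Bestvina, Kleiner and Sageev \cite{bks}. The rescaling argument in Section \ref{secqi} is a familiar one (compare Schwartz \cite{sc}), and takes the place of the theorem of Frigerio \cite{fr2} quoted in \cite{la2}. In Theorem \ref{jordan}, we count components essentially as in \cite{la2,la4}. The simplification there concerns the second assertion, for which both of those papers use locally flat approximation.

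Section 2 constructs apartments and proves Theorem \ref{subgroups}. The proof of Theorem \ref{mostow} is completed in Sections \ref{secpatch} and \ref{secmostow}, and depends on nothing later in the paper. Theorem \ref{qi} is proved in Section \ref{secqi} and Theorem \ref{jordan} in Section 4. Section 5 contains some remarks.

\section{Apartments.}

In this section $X$ is a simple hyperbolic P-manifold of dimension $n$, and homology has coefficients in $\mZ/2$.

\subsection{Pairing sides.}

All of our apartments come from one construction. Let $Y$ be a connected covering of $X$, and take a non-empty family of chambers of $Y$, with repetitions allowed. A {\it pairing} is a partition of the boundary components of the members of the family into pairs, each consisting of two {\it distinct} sides of one wall of $Y$. Given a pairing, form the disjoint union of the family, and glue the two members of each pair by means of their identifications with that wall.

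\begin{Lem}\label{pairing}
Each component $N$ of the resulting space is a complete hyperbolic $n$-manifold without boundary. The natural map $N\to Y$ is $\pi_1$-injective, and each of its lifts $\tilde N\to\tX$ is an isometry onto an apartment. If $N$ is compact, then $\pi_1(N)$ acts cocompactly on this apartment.
\end{Lem}

\begin{proof}
Two hyperbolic half-balls glued along their flat faces form a hyperbolic ball, so $N$ is a hyperbolic manifold without boundary. It is complete because the chambers are complete and their boundaries have collars of uniform width.

Near a point of a wall, $Y$ consists of one half-ball for each side, and any two of these form an isometrically embedded ball. Since paired sides are distinct, $N\to Y$ locally preserves distances. By (F1), each lift $\mH^n=\tilde N\to\tX$ is an isometric embedding, and its image is a union of chambers. The remaining assertions hold because the lift is injective and equivariant.
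\end{proof}

\begin{Lem}\label{enough}
Any two chambers of $\tX$ which share a wall lie in a common periodic apartment.
\end{Lem}

\begin{proof}
The two chambers determine distinct sides $s,s'$ of a wall of $X$. Order the sides of each wall of $X$ cyclically, in such a way that $s'$ follows $s$. Take two copies of every chamber of $X$, and pair each side in the first copy with its successor in the second copy. Every wall has at least two sides, so this is a pairing.

Let $N$ be the component in which $s$ is glued to $s'$. It is compact. Choose a lift $\tilde N\to\tX$ which sends a point lying over this seam into the given wall. Its image is a periodic apartment containing both chambers.
\end{proof}

\subsection{Top-dimensional cycles.}

\begin{proof}[Proof of Theorem \ref{subgroups}]
Let $H\cong\pi_1(M)$, with $M$ a closed aspherical $n$-manifold, and put $Y=\tX/H$. Since $Y$ is aspherical, it is homotopy equivalent to $M$, and so $H_n(Y)\neq 0$.

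Triangulate the walls of $X$, extend the triangulation over the chambers, and lift it to $Y$. Let $c$ be a non-zero simplicial $n$-cycle in $Y$. Thus $c$ is a finite set of $n$-simplices, and every $(n-1)$-simplex is a face of an even number of them. An $(n-1)$-simplex which is not in a wall is a face of exactly two $n$-simplices, so $c$ contains all or none of the $n$-simplices of each chamber. Hence $c$ is a finite, non-empty family of compact chambers. The parity condition at a simplex in a wall says that this family uses an even number of sides of that wall.

We can therefore choose a pairing. Lemma \ref{pairing} gives a closed hyperbolic $n$-manifold $N$ whose fundamental group is a subgroup of $H$ acting cocompactly on an apartment. The covering of $M$ associated to this subgroup is homotopy equivalent to $N$. It has non-zero $H_n$, so it is compact, and the subgroup has finite index.
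\end{proof}

\section{Rigidity results.}

From now on $X_1$ and $X_2$ are simple hyperbolic P-manifolds of dimension $n\geq 3$.

\subsection{Patching isometries.}\label{secpatch}

\begin{Lem}\label{unique}
Let $C$ be a wall or a chamber of $\tX_1$. If two isometric embeddings $u,v:C\to\tX_2$ are close, then $u=v$.
\end{Lem}

\begin{proof}
Suppose $C$ is a wall. By (F3), $u(\ell)=v(\ell)$ for every complete geodesic $\ell\subset C$. As $\dim C\geq 2$, each point of $C$ is the intersection of two such geodesics, so $u=v$.

Now let $C$ be a chamber, and let $x$ be an interior point. We know that $u=v$ on $\partial C$. Join a point of $\partial C$ to $x$ by a geodesic, and prolong it in $C$ as far as possible. Along this geodesic, $d(u,v)$ is convex by (F2), bounded, and initially zero. Either the geodesic ends on $\partial C$, where the function is zero again, or it is a ray, on which a bounded convex function is non-increasing. In both cases $u(x)=v(x)$.
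\end{proof}

\begin{Lem}\label{patch}
Let $f:\tX_1\to\tX_2$ be a map whose restriction to each periodic apartment $A$ is close to an isometric embedding $F_A:A\to\tX_2$. Then the $F_A$ are the restrictions of a single isometric embedding $F:\tX_1\to\tX_2$.
\end{Lem}

\begin{proof}
The intersection of two apartments is a union of chambers and walls, so by Lemma \ref{unique} the $F_A$ agree on overlaps. By Lemma \ref{enough} they define a map $F$ on all of $\tX_1$. Two points in a sufficiently small ball lie in one chamber, or in two chambers sharing a wall, and hence in a common periodic apartment. So $F$ locally preserves distances, and (F1) applies.
\end{proof}

\subsection{Mostow rigidity.}\label{secmostow}

\begin{proof}[Proof of Theorem \ref{mostow}]
Since $X_2$ is aspherical, there is a continuous $\phi$-equivariant map $f:\tX_1\to\tX_2$. Let $A\subset\tX_1$ be a periodic apartment, with stabilizer $H$. Then $A/H$ is a closed hyperbolic $n$-manifold, so Theorem \ref{subgroups} applies to $\phi(H)$. It gives a finite index subgroup $K\leq H$ such that $\phi(K)$ acts cocompactly on an apartment $A'\subset\tX_2$.

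By Mostow's Theorem there is an isometry $F_A:A\to A'$ which is equivariant for $\phi|_K$. The function $d(F_A,f)$ on $A$ is continuous and $K$-invariant, hence bounded. Lemma \ref{patch} now gives an isometric embedding $F:\tX_1\to\tX_2$ which is close to $f$ on each chamber.

For $\gamma\in\pi_1(X_1)$, the isometric embedding $\phi(\gamma)^{-1}F\gamma$ is also close to $f$ on each chamber, because $f$ is equivariant. It equals $F$ by Lemma \ref{unique}, so $F$ is $\phi$-equivariant.

By symmetry there is a $\phi^{-1}$-equivariant isometric embedding $G:\tX_2\to\tX_1$. The composite $FG$ commutes with the cocompact action of $\pi_1(X_2)$. It is therefore close to the identity, and so equals the identity by Lemma \ref{unique}. Thus $F$ is onto, and descends to an isometry $X_1\to X_2$ inducing $\phi$.
\end{proof}

\subsection{Quasi-isometric rigidity.}\label{secqi}

Let $X$ be as in Theorem \ref{qi}. We use the following standard facts \cite{dk}.
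\begin{itemize}
\item A quasi-isometry $f$ of $\tX$ extends to a homeomorphism $h$ of $\pinf\tX$. There is an $R$, depending only on the constants of $f$, such that $f$ maps the geodesic $(\xi,\eta)$ into the $R$-neighborhood of the geodesic $(h(\xi),h(\eta))$. This is the Morse lemma.
\item The boundary map of a quasi-isometry of $\mH^n$, $n\geq 3$, is quasiconformal. It has an invertible derivative almost everywhere, and it is M\"obius if this derivative is almost everywhere a similarity.
\end{itemize}

\begin{Prop}\label{qiprop}
Every quasi-isometry $f$ of $\tX$ is close to a unique isometry, and lies within distance $3R$ of it.
\end{Prop}

We begin with three claims about $h$. In proving them we may replace $f$ and a quasi-inverse by close continuous maps, built simplex by simplex by geodesic coning. Geodesic homotopies then show that $f$ is a proper homotopy equivalence.

\begin{Claim}
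For every apartment $A$ there is an apartment $A'\subset f(A)$ with $h(\pinf A)=\pinf A'$.
\end{Claim}

\begin{proof}
We use locally finite homology with $\mZ/2$ coefficients. As $\tX$ has no $(n+1)$-simplices, the $n$-dimensional classes are just the locally finite simplicial $n$-cycles. The apartment $A$ is a non-zero such cycle, so $c=f_*[A]$ is non-zero too. If $y$ is interior to a simplex of $c$, then $c$ is non-zero in $H_n(\tX,\tX-y)$, which forces $y\in f(A)$. Since $f(A)$ is closed, it contains every simplex of $c$.

As in the proof of Theorem \ref{subgroups}, $c$ is a family of chambers which admits a pairing. Lemma \ref{pairing}, with $Y=\tX$, gives an apartment $A'\subset f(A)$. Then $\pinf A'\subset h(\pinf A)$. Both sets are $(n-1)$-spheres, so they are equal by invariance of domain.
\end{proof}

\begin{Claim}
For every wall $B$ there is a wall $B'$ with $h(\pinf B)=\pinf B'$.
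\end{Claim}

\begin{proof}
By thickness there are three chambers containing $B$, and their interiors lie in different components of $\tX-B$. Choose an apartment through each two of them, and call these $A_1,A_2,A_3$. Each $A_i-B$ has only two components, so $\bigcap A_i=B$. By convexity $\bigcap\pinf A_i=\pinf B$, and hence $h(\pinf B)=\bigcap\pinf A_i'$.

The geodesic joining two points of this set lies in every $A_i'$. Thus $\bigcap A_i'$ is a non-empty union of chambers and walls, and it contains a wall $B'$. The $(n-2)$-sphere $\pinf B'$ lies in the $(n-2)$-sphere $h(\pinf B)$, so the two are equal.
\end{proof}

\begin{Claim}
For every apartment $A$, the map $h:\pinf A\to\pinf A'$ is M\"obius.
\end{Claim}

\begin{proof}
By the Morse lemma, $f(A)$ lies in a bounded neighborhood of $A'$. Projecting to $A'$ gives a quasi-isometry $A\to A'$ with boundary map $h$. It therefore suffices to show that wherever $h$ has an invertible derivative $L$, this derivative is a similarity. Choose upper half-space coordinates on $A$ and $A'$ in which the point in question and its image are both $0$, and $h(\infty)=\infty$. As $t\to 0$, the maps $h_t(x)=h(tx)/t$ converge to $L$ uniformly on compact subsets of $\mR^{n-1}$.

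A chamber of $\tX$ lies in a bounded neighborhood of its boundary, so it is not a half-space and has at least two walls. By compactness of $X$, there are thus $r,\delta>0$ such that every point of $A$ is within $r$ of two distinct walls in $A$, while distinct walls are at least $\delta$ apart. Take two such walls for the point at height $t$ above $0$, and dilate them by $1/t$. Along some sequence $t\to 0$ they converge to two hyperplanes at distance at least $\delta$.

These hyperplanes cannot both be vertical, so one of them is bounded by a round sphere $\Sigma\subset\mR^{n-1}$. We have $\Sigma=\lim\Sigma_t$, where each $t\Sigma_t$ bounds a wall. By Claim 2, $h_t(\Sigma_t)$ is a round sphere. The ellipsoid $L(\Sigma)=\lim h_t(\Sigma_t)$ is therefore round, and $L$ is a similarity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qiprop}]
Let $F_A:A\to A'$ be the isometry with boundary map $h$. Given $x\in A$, choose two perpendicular geodesics of $A$ through $x$. By the Morse lemma, their images under $F_A$ contain points $p_1,p_2$ within $R$ of $f(x)$. These images meet at a right angle at $F_A(x)$, so $d(F_A(x),p_1)\leq d(p_1,p_2)\leq 2R$. Hence $d(F_A(x),f(x))\leq 3R$.

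Lemma \ref{patch} gives an isometric embedding $F$ within $3R$ of $f$, which is unique by Lemma \ref{unique}. Let $G$ be the embedding obtained in the same way from a quasi-inverse of $f$. Then $FG$ is close to the identity, so it is the identity, and $F$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}]
Let $\Gamma$ be the group, and let $u:\Gamma\to\tX$ be a quasi-isometry with quasi-inverse $\bar u$. For $\gamma\in\Gamma$, the map $x\mapsto u(\gamma\,\bar u(x))$ is a quasi-isometry with constants independent of $\gamma$. It therefore lies within a uniform distance of a unique isometry $\rho(\gamma)$. By uniqueness, $\rho$ is a homomorphism. The orbit map $\gamma\mapsto\rho(\gamma)u(1)$ is close to $u$, so the action is proper and cocompact. Hence $\rho$ has finite kernel and discrete cocompact image.
\end{proof}

\section{Strong Jordan separation.}

This section is independent of the preceding ones. The case $n=0$ of Theorem \ref{jordan} is trivial, so let $n\geq 1$. Coefficients are now in $\mZ$, and $\CH^*$ is \v{C}ech cohomology. We use two standard results \cite[Chapter 6]{sp}. Alexander duality gives isomorphisms $\CH^n(C)\cong\tH_0(S^{n+1}-C)$ for compact $C\subset S^{n+1}$, natural under inclusions. Strong excision says that a relative homeomorphism of compact pairs induces isomorphisms on $\CH^*$.

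\begin{proof}[Proof of Theorem \ref{jordan}]
Let $D\subset U$ be a small open ball about $q$, and put $K=f(S^n)$ and $L=f(S^n-D)$. Then $f:(S^n,S^n-D)\to(K,L)$ is a relative homeomorphism. Since $S^n-D$ is contractible, the composite
$$\CH^n(K,L)\longrightarrow\CH^n(K)\xrightarrow{\ f^*\ }\CH^n(S^n)=\mZ$$
is an isomorphism. By exactness, the kernel $Z$ of $\CH^n(K)\to\CH^n(L)$ is infinite cyclic, and {\it $f^*$ is injective on $Z$}.

Duality identifies $Z$ with the kernel of $\tH_0(S^{n+1}-K)\to\tH_0(S^{n+1}-L)$. The set $S^{n+1}-L$ is obtained from $S^{n+1}-K$ by adding the connected set $f(D)$. This merges the components whose closures meet $f(D)$. Every other component is open and closed in $S^{n+1}-L$, and so remains a component. As $Z$ has rank one, exactly two components $U_1,U_2$ have closures meeting $f(D)$, and $Z$ is generated by $[x_1-x_2]$ for any $x_i\in U_i$. A smaller ball about $q$ must give the same two components, so $f(q)\in\bar U_1\cap\bar U_2$. This proves the first assertion.

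Suppose that $C=F(\mD^{n+1})$ misses a point $x_1\in U_1$ and a point $x_2\in U_2$. Then $[x_1-x_2]$ comes from $\tH_0(S^{n+1}-C)$, so the generator of $Z$ is the restriction of a class in $\CH^n(C)$. But $f^*:\CH^n(C)\to\CH^n(S^n)$ factors through $\CH^n(\mD^{n+1})=0$. This contradicts the injectivity of $f^*$ on $Z$.
\end{proof}

\section{Concluding remarks.}

Thickness was used only in Claim 2. It cannot be dropped from Proposition \ref{qiprop}: if every wall has two sides, then $\tX=\mH^n$, which has many quasi-isometries that are not close to isometries. We have not reproved the characterization of branching points \cite[Theorem 1.4]{la2}, since the arguments above have no need of it.

Simplicity enters through Lemma \ref{pairing}. If the branching locus is itself allowed to branch, then the space obtained from a cycle by pairing faces may be singular in codimension two, and Mostow's Theorem no longer applies to it. Our argument therefore does not settle Lafont's question \cite{la3} of whether Mostow rigidity holds without the simplicity hypothesis.

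\end{document}
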